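\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ntheorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\thi}{thick}
\DeclareMathOperator{\ctor}{cotor}
\DeclareMathOperator{\cctor}{c-cotor}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\tautilt}{s\tau-tilt}
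\DeclareMathOperator{\wide}{wide}
\DeclareMathOperator{\fwide}{l-wide}
\DeclareMathOperator{\ftor}{f-tors}
\DeclareMathOperator{\fthi}{inj-thick}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\Ww}{\mathscr{W}}
\newcommand{\ta}{\mathsf{t}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}

\begin{document}

\title[Thick subcategories of projective presentations]{A short proof of Garcia's bijections for thick subcategories of projective presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Garcia proved that, for 2-term complexes of projective modules over a finite-dimensional algebra, thick subcategories with enough injectives correspond to complete cotorsion pairs, to silting objects and to left finite wide subcategories. We give a short proof. Its main step shows that \emph{every} thick subcategory can be recovered from the cotorsion pair it generates. The correspondence with complete cotorsion pairs then follows without silting theory.
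\smallskip

\noindent\textbf{Keywords.} 2-term complex, thick subcategory, cotorsion pair, wide subcategory, hereditary extriangulated category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\tau$-tilting theory of T.~Adachi, O.~Iyama and I.~Reiten \cite{AIR} matches several families of objects attached to a finite-dimensional algebra $\Lambda$. Some of these families live in $\Mod\Lambda$, and others in the homotopy category $\K_\Lambda=\K^{[-1,0]}(\proj\Lambda)$ of 2-term complexes of projective modules. We begin with the correspondences on each side; the terminology is explained in Section~\ref{preliminaries}.

\begin{ntheorem}[{\cite[Theorem 2.7]{AIR}, \cite[Theorem 3.10]{MS}}]\label{known-mod}
There are bijections
\[\tautilt\Lambda\xrightarrow{\ \Fac\ }\ftor\Lambda\xrightarrow{\ \alpha\ }\fwide\Lambda\]
between isomorphism classes of basic support $\tau$-tilting modules, functorially finite torsion classes and left finite wide subcategories. Here
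\[\alpha(\G)=\{M\in\G\mid \Ker g\in\G\text{ for all }g:N\to M\text{ with }N\in\G\},\]
and $\alpha^{-1}$ takes a wide subcategory to the smallest torsion class containing it.
\end{ntheorem}

\begin{ntheorem}[{\cite[Theorem 3.2]{AIR}, \cite[Theorem 3.6]{PZ}, \cite[Theorem 5.7]{AT}}]\label{known-K}
Let $\silt\K_\Lambda$ be the set of isomorphism classes of basic silting objects of $\K_\Lambda$, and $\cctor\K_\Lambda$ the set of its complete cotorsion pairs. The following maps are bijections:
\begin{enumerate}
\item $H^0:\silt\K_\Lambda\to\tautilt\Lambda$;
\item $\Phi:\cctor\K_\Lambda\to\ftor\Lambda$, $(\X,\Y)\mapsto H^0(\Y)$;
\item $\Psi:\cctor\K_\Lambda\to\silt\K_\Lambda$, $(\X,\Y)\mapsto U$, where $\add U=\X\cap\Y$.
\end{enumerate}
\end{ntheorem}

M.~Garcia \cite{Gar} found that the part of wide subcategories is played in $\K_\Lambda$ by thick subcategories. Adapting constructions of C.~Ingalls and H.~Thomas \cite{IT}, she set
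\begin{align*}
\beta(\X)&=\{X\in\X\mid\text{every inflation }X\infl A\text{ with }A\in\X\text{ has its cone in }\X\},\\
\iota(\C)&=\{X\in\K_\Lambda\mid\text{there is an inflation }X\infl C\text{ with }C\in\C\}.
\end{align*}
She also introduced maps $\Tt$ and $\Ww$ between subcategories of $\Mod\Lambda$ and of $\K_\Lambda$ (Definition~\ref{semistable}). We reprove her main results \cite[Theorems 3.1 and 3.15, Corollary~1.1]{Gar} in the following slightly stronger form, where a cotorsion pair $(\X,\Y)$ is identified with $\X$.

\begin{theorem*}[\textbf{\ref{cotorsion-thick}}]
The formulas above define maps $\beta:\ctor\K_\Lambda\to\thi\K_\Lambda$ and $\iota:\thi\K_\Lambda\to\ctor\K_\Lambda$ between cotorsion pairs and thick subcategories, and $\beta\iota$ is the identity. They restrict to mutually inverse bijections between $\cctor\K_\Lambda$ and the set $\fthi\K_\Lambda$ of thick subcategories with enough injectives.
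\end{theorem*}

\begin{theorem*}[\textbf{\ref{thick-wide}}]
The maps $\Tt:\wide\Lambda\to\thi\K_\Lambda$ and $\Ww:\thi\K_\Lambda\to\wide\Lambda$ are well defined and reverse inclusions. The diagram
\begin{equation}\label{diagram}
\begin{tikzcd}[row sep=scriptsize]
&\silt\K_\Lambda\arrow[dr,"U\mapsto\thi(U_\rho)"]&\\
\cctor\K_\Lambda\arrow[ur,"\Psi"]\arrow[rr,"\beta"]\arrow[d,"\Phi"']&&\fthi\K_\Lambda\arrow[d,"\Ww"]\\
\ftor\Lambda\arrow[rr,"\alpha"]&&\fwide\Lambda
\end{tikzcd}
\end{equation}
commutes, all its arrows are bijections, and $\Tt$ induces the inverse of the arrow $\Ww$.
\end{theorem*}

\begin{corollary}\label{main-coro}
The sets $\silt\K_\Lambda$, $\cctor\K_\Lambda$ and $\fthi\K_\Lambda$ are in bijection. Diagram \eqref{diagram} still commutes after adding the vertex $\tautilt\Lambda$ and the arrows $H^0$, $\Fac$ and $\alpha\circ\Fac$ given by Theorems~\ref{known-mod} and~\ref{known-K}.
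\end{corollary}

The proof in \cite{Gar} passes through silting objects. Using the silting theory of \cite{AI,AT}, it determines $\beta(\X)\cap\Y$, constructs two-step coresolutions in $\X$ and in $\beta(\X)$, describes thick subcategories with enough injectives by presilting generators, and analyzes the Bongartz completions of these generators \cite[3.7--3.11]{Gar}.

We avoid these steps by one observation. A deflation $A\defl X$ followed by an inflation $X\infl B$ gives a conflation $A\infl E\oplus X\defl B$, so a thick subcategory containing $A$ and $B$ contains $X$. In a few lines this yields $\beta\iota(\T)=\T$ for \emph{all} thick subcategories $\T$, an identity that \cite{Gar} reaches last, and only when $\T$ has enough injectives. Two thick subcategories can then be compared through their images under $\iota$, which is how we identify both $\thi(U_\rho)$ and $\Tt\Ww(\T)$. The proof of Theorem~\ref{cotorsion-thick} uses only textbook facts on triangles, Krull--Schmidt categories and the Nakayama functor. Theorems~\ref{known-mod} and~\ref{known-K} enter only in Section~\ref{linking}, where their bijections are compared with $\beta$.

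Several ingredients are borrowed. For hereditary module categories, the conflation above appears in the proof of \cite[Lemma 4.1]{HR}, and it is the usual way to show that thick subcategories of such categories are wide; see \cite[Theorem 3.3.1]{Dic} and \cite[Proposition 9.1]{IPT}. The identity $\beta\iota=\mathrm{id}$ is an analog of \cite[Proposition 3.3]{MS}; we have not seen it stated for $\K_\Lambda$. From \cite{Gar} we keep, in condensed form, the proof that $\beta(\X)$ is thick, as well as the splitting argument in Lemma~\ref{complete}. Other credits are given where they apply. More recently, E.~D.~B{\o}rve and M.~Kaipel \cite{BK} have shown, in the setting of $0$-Auslander categories, that $\Ww$ and $\Tt$ give inverse bijections between thick subcategories generated by presilting objects and $\tau$-perpendicular subcategories. In particular, the assertion on $\Tt$ in Theorem~\ref{thick-wide} is not new. We do not use their result.

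\section{Preliminaries}\label{preliminaries}

Let $\Lambda$ be a finite-dimensional algebra over a field $\Bbbk$, with $n$ simple modules up to isomorphism, and let $D=\Hom_\Bbbk(-,\Bbbk)$. The field is arbitrary. (The papers \cite{AIR,MS} take it to be algebraically closed; for the quoted bijections over any field, see \cite{Asa,DIJ}.) Modules are finite-dimensional. Subcategories are full, closed under isomorphisms and contain $0$.

\subsection{The extriangulated category $\K_\Lambda$}

We regard $\K_\Lambda$ as a subcategory of $\K^b(\proj\Lambda)\subset\mathcal D^b(\Mod\Lambda)$. It is $\Hom$-finite, Krull--Schmidt, and closed under extensions and direct summands. A \textbf{conflation} $X\infl A\defl B$ is a triangle whose three terms lie in $\K_\Lambda$. Its first map is an \textbf{inflation}, its second map is a \textbf{deflation}, and its \textbf{class} is its third map, an element of $\EE(B,X)=\Hom(B,X[1])$. We write $A/X$ for the cone $B$ when the inflation is understood. We use three standard properties.

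\begin{enumerate}[(a)]
\item \emph{Heredity.} For $X,Z\in\K_\Lambda$ we have $\Hom(X,Z[2])=0$. Hence $\EE(Z,-)$ takes deflations to surjections and $\EE(-,Z)$ takes inflations to surjections. Also, $\EE(P,Z)=0=\EE(Z,P[1])$ for $P\in\proj\Lambda$.
\item \emph{Composition.} By the octahedral axiom, the composite of two inflations $X\infl X'\infl A$ is an inflation, and there is a conflation $X'/X\infl A/X\defl A/X'$.
\item \emph{Pushout} \cite[Section 1.4]{Nee}. Let $X\infl A\defl B$ be a conflation with class $\delta$, and let $g:X\to X'$ be a morphism in $\K_\Lambda$. The homotopy pushout $A'$ fits into a conflation $X'\infl A'\defl B$ with class $g[1]\delta$ and into a conflation $X\infl A\oplus X'\defl A'$. The map $A\to A'$ has the same cone as $g$.
\end{enumerate}

\begin{lemma}\label{lift}
Given conflations $Z\infl A\defl X$ and $X\infl B\defl C$, there are an object $E\in\K_\Lambda$ and conflations
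\[A\infl E\defl C,\qquad Z\infl E\defl B,\qquad A\infl E\oplus X\defl B.\]
\end{lemma}

\begin{proof}
By (a), the map $\EE(C,A)\to\EE(C,X)$ is onto. So $X\infl B\defl C$ is the pushout along $A\defl X$ of some conflation $A\infl E\defl C$, and (c) gives the other two conflations.
\end{proof}

For $X=(X^{-1}\xrightarrow{x}X^0)\in\K_\Lambda$ and a module $M$, put $\EE(X,M)=\Hom(X,M[1])$. There is an exact sequence
\begin{equation}\label{four}
0\to\Hom(X,M)\to\Hom(X^0,M)\xrightarrow{x^*}\Hom(X^{-1},M)\to\EE(X,M)\to0.
\end{equation}
Thus $\EE(X,-)$ is right exact on $\Mod\Lambda$, and
\[\langle X,M\rangle=\dim\Hom(X,M)-\dim\EE(X,M)\]
defines a linear form $\langle X,-\rangle$ on $K_0(\Mod\Lambda)\cong\mathbb Z^n$. Since the terms of our complexes are projective, $H^0:\K_\Lambda\to\Mod\Lambda$ is full and essentially surjective, and for $Y\in\K_\Lambda$ we have
\begin{equation}\label{H0}
\Hom(X,M)\cong\Hom(H^0X,M),\qquad\EE(X,Y)\cong\EE(X,H^0Y).
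\end{equation}

Let $\nu:\proj\Lambda\to\inj\Lambda$ be the Nakayama equivalence. We write $\ta=H^{-1}\circ\nu$, which is a cohomological functor $\K^b(\proj\Lambda)\to\Mod\Lambda$. It takes the minimal projective presentation of a module to the Auslander--Reiten translate of that module.

\begin{lemma}\label{nakayama}
Let $X,C\in\K_\Lambda$ and $M\in\Mod\Lambda$.
\begin{enumerate}
\item $D\EE(X,M)\cong\Hom(M,\ta X)$.
\item A morphism $f:X\to C$ is an inflation if and only if $\ta f$ is injective. In particular, $f$ is an inflation whenever some composite $gf$ in $\K_\Lambda$ is one.
\item If $W\in\K^b(\proj\Lambda)$ is concentrated in degrees $\geq-1$, then every map $\ta W\to\ta C$ equals $\ta g$ for some $g:W\to C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Dualize \eqref{four} and use $D\Hom(P,M)\cong\Hom(M,\nu P)$ for $P\in\proj\Lambda$.

(2) The cone $Z$ of $f$ lies in degrees $-2,-1,0$, and $H^{-2}(\nu Z)\cong\Ker\ta f$. This module vanishes if $Z\in\K_\Lambda$. Conversely, if it vanishes, then $\nu Z^{-2}\to\nu Z^{-1}$ is a monomorphism between injective modules. So $Z^{-2}\to Z^{-1}$ is a split monomorphism, and $Z\in\K_\Lambda$.

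(3) Extend the given map to $\nu W^{-1}\to\nu C^{-1}$. Then extend the induced map $\nu W^{-1}/\ta W\to\nu C^0$ to $\nu W^0$. Both extensions exist because the targets are injective, and together they form a chain map $\nu W\to\nu C$.
\end{proof}

\subsection{Cotorsion pairs and $\tau$-tilting theory}

\begin{definition}
A subcategory $\T\subset\K_\Lambda$ is \textbf{thick} if it is closed under direct summands and contains all three terms of a conflation as soon as it contains two. The smallest thick subcategory containing an object $U$ is written $\thi(U)$. An object $I\in\T$ is \textbf{injective} in $\T$ if $\EE(\T,I)=0$. We say that $\T$ has \textbf{enough injectives} if each of its objects has an inflation into such an $I$. The cone of this inflation automatically lies in $\T$.
\end{definition}

\begin{definition}
For $\C\subset\K_\Lambda$, put $\C^{\perp_1}=\{Y\in\K_\Lambda\mid\EE(\C,Y)=0\}$, and define ${}^{\perp_1}\C$ dually. A \textbf{cotorsion pair} is a pair $(\X,\Y)$ with $\Y=\X^{\perp_1}$ and $\X={}^{\perp_1}\Y$. It is \textbf{complete} if each $Z\in\K_\Lambda$ fits into conflations $Z\infl Y\defl X$ and $Y'\infl X'\defl Z$ with $X,X'\in\X$ and $Y,Y'\in\Y$.
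\end{definition}

Both halves of a cotorsion pair are closed under extensions and direct summands. By (a), we have $\proj\Lambda\subset\X$ and $\iota(\X)=\X$.

An object $U\in\K_\Lambda$ is \textbf{silting} if $\EE(U,U)=0$ and $\thi(U)=\K_\Lambda$. If $U$ is basic silting and $U_1\to\Lambda[1]$ is a minimal right $\add U$-approximation, then $U_\rho$ denotes the direct summand of $U$ with $\add U_\rho=\add U_1$.

A subcategory of $\Mod\Lambda$ is a \textbf{torsion class} if it is closed under quotients and extensions, and \textbf{wide} if it is closed under kernels, cokernels and extensions. We write $\wide\Lambda$ for the set of wide subcategories. A wide subcategory is \textbf{left finite} if the smallest torsion class containing it is functorially finite. Finally, $\Fac M$ consists of the quotients of the modules $M^m$, $m\geq0$.

\section{Main results}

\subsection{Thick subcategories and cotorsion pairs}

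We start with the correspondence inside $\K_\Lambda$.

\begin{theorem}\label{cotorsion-thick}
The maps $\beta:\ctor\K_\Lambda\to\thi\K_\Lambda$ and $\iota:\thi\K_\Lambda\to\ctor\K_\Lambda$ are well defined, and $\beta\iota$ is the identity. They restrict to mutually inverse bijections between $\cctor\K_\Lambda$ and $\fthi\K_\Lambda$.
\end{theorem}

\begin{proof}
The first sentence is Propositions~\ref{beta}, \ref{iota} and~\ref{retract} below. By Lemma~\ref{complete}, $\beta$ takes $\cctor\K_\Lambda$ into $\fthi\K_\Lambda$, and $\iota\beta$ is the identity on $\cctor\K_\Lambda$. By Lemma~\ref{enough}, $\iota$ takes $\fthi\K_\Lambda$ into $\cctor\K_\Lambda$.
\end{proof}

\begin{proposition}\label{beta}
If $(\X,\Y)$ is a cotorsion pair, then $\beta(\X)$ is thick.
\end{proposition}

\begin{proof}
If two terms of a conflation lie in $\beta(\X)$, then the third lies in $\X$. Indeed, $\X$ is closed under extensions, $\iota(\X)=\X$, and cones are covered by the definition of $\beta$. It is therefore enough to prove that, for a conflation $X_1\infl X_2\defl X_3$ with terms in~$\X$,
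\[X_2\in\beta(\X)\iff X_1,X_3\in\beta(\X).\]
Closure under direct summands is the case of a split conflation.

Let $X_1,X_3\in\beta(\X)$, and take $X_2\infl A$ with $A\in\X$. Then $A/X_1\in\X$, and the conflation $X_3\infl A/X_1\defl A/X_2$ from (b) gives $A/X_2\in\X$.

Let $X_2\in\beta(\X)$, and take $X_i\infl A\defl B$ with $A\in\X$ and $i\in\{1,3\}$. Property (c) for $i=1$, or Lemma~\ref{lift} for $i=3$, gives a conflation $X_2\infl E\defl B$, together with a conflation $A\infl E\defl X_3$ or $X_1\infl E\defl A$, respectively. In both cases $E\in\X$, so $B\in\X$.
\end{proof}

\begin{proposition}\label{iota}
Let $\C\subset\K_\Lambda$ be closed under extensions.
\begin{enumerate}
\item If $X\in\K_\Lambda$ is not in $\iota(\C)$, then some submodule $M\subset\ta X$ satisfies $\EE(\C,M)=0$ and $\EE(X,M)\neq0$.
\item $(\iota(\C),\C^{\perp_1})$ is a cotorsion pair.
\end{enumerate}
\end{proposition}

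\begin{proof}
(1) Choose $f:X\to C$ with $C\in\C$ such that $M=\Ker\ta f$ has minimal dimension. As $f$ is not an inflation, $M$ is a nonzero submodule of $\ta X$, and $\EE(X,M)\neq0$ by Lemma~\ref{nakayama}. Complete $f$ to the triangle in the top row below. The complex $W$ lies in degrees $\geq-1$, and $\ta w$ identifies $\ta W$ with $M$ because $\ta(C[-1])=0$. Any $g:W\to C'$ with $C'\in\C$ extends to a morphism of triangles
\[
\begin{tikzcd}[row sep=scriptsize]
C[-1]\arrow[r]\arrow[d,equal]&W\arrow[r,"w"]\arrow[d,"g"]&X\arrow[r,"f"]\arrow[d,"f'"]&C\arrow[d,equal]\\
C[-1]\arrow[r]&C'\arrow[r,"c"]&C''\arrow[r]&C,
\end{tikzcd}
\]
where $C''\in\C$ and $c$ is an inflation. We have $\Ker\ta f'\subset M$, and minimality forces equality. Hence $\ta c\circ\ta g=\ta f'\circ\ta w=0$, so $\ta g=0$. By Lemma~\ref{nakayama}(3) this means that $\Hom(M,\ta C')=0$, that is, $\EE(C',M)=0$.

(2) Property (a) gives $\iota(\C)\subset{}^{\perp_1}(\C^{\perp_1})$. If $X\notin\iota(\C)$, let $Y$ be a projective presentation of the module $M$ in (1). Then $Y\in\C^{\perp_1}$ and $\EE(X,Y)\neq0$ by \eqref{H0}. So $\iota(\C)={}^{\perp_1}(\C^{\perp_1})$, and consequently $\iota(\C)^{\perp_1}=\C^{\perp_1}$.
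\end{proof}

The next proposition is the main step.

\begin{proposition}\label{retract}
Every thick subcategory $\T\subset\K_\Lambda$ satisfies $\beta(\iota(\T))=\T$.
\end{proposition}

\begin{proof}
Let $T\in\T$, and take $T\infl A$ with $A\in\iota(\T)$, say $A\infl T'$ with $T'\in\T$. By (b) there is an inflation $A/T\infl T'/T$, and $T'/T\in\T$. So $A/T\in\iota(\T)$, which shows that $T\in\beta(\iota(\T))$.

Conversely, let $X\in\beta(\iota(\T))$, and choose $X\infl T$ with $T\in\T$. Then $T/X\in\iota(\T)$, so we have $T\defl T/X\infl T'$ with $T'\in\T$. Lemma~\ref{lift} gives a conflation
\[T\infl E\oplus(T/X)\defl T'.\]
Hence $T/X\in\T$, and therefore $X\in\T$.
\end{proof}

It remains to match the two finiteness conditions. For a complete cotorsion pair $(\X,\Y)$, fix a conflation
\begin{equation}\label{approx}
U_0\overset{u}{\infl}U_1\overset{\pi}{\defl}\Lambda[1],\qquad U_0\in\Y,\quad U_1\in\X.
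\end{equation}
Since $\EE(\X,U_0)=0$, every map from an object of $\X$ to $\Lambda[1]$ factors through $\pi$. As $\K_\Lambda$ is Krull--Schmidt, we may remove a common direct summand of $U_0$ and $U_1$ to make $\pi$ \textbf{right minimal}: every endomorphism $e$ of $U_1$ with $\pi e=\pi$ is invertible. We always assume that this has been done.

\begin{lemma}\label{complete}
Let $(\X,\Y)$ be a complete cotorsion pair.
\begin{enumerate}
\item Every $X\in\X$ has an inflation $X\infl U_1^m$ for some $m$.
\item $U_1\in\beta(\X)\cap\Y$.
\item $\beta(\X)=\thi(U_1)$, this subcategory has enough injectives, and $\iota(\beta(\X))=\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compose the canonical inflation $X\infl X^{-1}[1]$ with a split inflation $X^{-1}[1]\infl\Lambda[1]^m$. The composite factors through $\pi^{\oplus m}$, and the resulting map $X\to U_1^m$ is an inflation by Lemma~\ref{nakayama}(2).

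(2) We argue as in the proof of \cite[Lemma 3.6]{Gar}. Let $j:U_1\infl A$ with $A\in\X$. Since $\EE(A/U_1,\Lambda[1])=0$, we can write $\pi=\pi'j$, and then $\pi'=\pi r$ for some $r:A\to U_1$. By minimality $rj$ is invertible, so $j$ splits. Thus $A/U_1\in\X$, which proves $U_1\in\beta(\X)$. Moreover, any conflation $U_1\infl A\defl X$ with $X\in\X$ has $A\in\X$, and so it splits. Hence $U_1\in\Y$.

(3) Put $\T=\thi(U_1)$. By (2) and Proposition~\ref{beta}, we have $\T\subset\beta(\X)\subset\X$. With (1) this gives $\iota(\T)=\X$, so $\beta(\X)=\T$ by Proposition~\ref{retract}. The objects $U_1^m$ are injective in $\T$ by (2), and there are enough of them by (1).
\end{proof}

\begin{lemma}\label{enough}
If $\T$ is a thick subcategory with enough injectives, then the cotorsion pair $(\iota(\T),\T^{\perp_1})$ is complete.
\end{lemma}

\begin{proof}
We first check that $\T$ has at most $n$ indecomposable injective objects up to isomorphism. This is a case of the usual bound for 2-term presilting complexes \cite{AIR}, but here it can be seen directly. Let $I_1,\dots,I_r$ be pairwise non-isomorphic such objects. The category $\C_j=\add\bigoplus_{i\neq j}I_i$ is closed under extensions, since these split. Any inflation from $I_j$ into an object of $\T$ splits as well, so $I_j\notin\iota(\C_j)$. Proposition~\ref{iota}(1) gives $M_j\subset\ta I_j$ such that $\EE(I_i,M_j)\neq0$ exactly when $i=j$. For all $i$ and $j$ we also have
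\[\Hom(I_i,M_j)\subset\Hom(H^0I_i,\ta I_j)\cong D\EE(I_j,I_i)=0.\]
So the matrix $(\langle I_i,M_j\rangle)$ is diagonal with nonzero diagonal entries, and $r\leq n$.

The injective objects of $\T$ thus form a subcategory $\add I$. As there are enough of them, (a) gives $\T^{\perp_1}=I^{\perp_1}$. We conclude with Bongartz's universal extension \cite{Bon} and Salce's pushout argument \cite{Sal}. For $Z\in\K_\Lambda$, a basis of $\EE(I,Z)$ defines an element of $\EE(I^m,Z)$, and hence a conflation $Z\infl Y_Z\defl I^m$. In the exact sequence
\[\Hom(I,I^m)\to\EE(I,Z)\to\EE(I,Y_Z)\to\EE(I,I^m)=0\]
the first map is onto, so $Y_Z\in\T^{\perp_1}$. This is the first conflation required.

For the second, take a conflation $P\infl Q\defl Z$ with $P,Q\in\proj\Lambda$, and push it out along $P\infl Y_P$. By (c) we obtain conflations $Y_P\infl X\defl Z$ and $Q\infl X\defl Y_P/P$. Both $Q$ and $Y_P/P\in\add I$ lie in $\iota(\T)$, so $X\in\iota(\T)$.
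\end{proof}

\subsection{Thick and wide subcategories}\label{linking}

We now pass to the module category.

\begin{definition}[{\cite[Definitions 3.12 and 3.13]{Gar}}]\label{semistable}
Given a module $M$, an object $X\in\K_\Lambda$ is \textbf{$M$-semistable} if the map $x^*$ in \eqref{four} is bijective. For $\mathcal H\subset\Mod\Lambda$ and $\C\subset\K_\Lambda$, put
\begin{align*}
\Tt(\mathcal H)&=\{X\in\K_\Lambda\mid X\text{ is $M$-semistable for all }M\in\mathcal H\},\\
\Ww(\C)&=\{M\in\Mod\Lambda\mid X\text{ is $M$-semistable for all }X\in\C\}.
\end{align*}
\end{definition}

\begin{proposition}\label{galois}
The maps $\Tt$ and $\Ww$ reverse inclusions, $\Tt(\mathcal H)$ is thick, and $\Ww(\C)$ is wide. Moreover, $\Ww(\thi(X))=\Ww(X)$ for all $X\in\K_\Lambda$.
\end{proposition}

\begin{proof}
Inclusions are reversed by definition. By \eqref{four}, $X$ is $M$-semistable if and only if $\Hom(X,M[i])=0$ for all $i\in\mathbb Z$. The long exact sequences then show that $\Tt(\mathcal H)$ is thick. In particular, $X\in\Tt(M)$ implies $\thi(X)\subset\Tt(M)$, which gives the last assertion. Finally, $x^*$ is a natural transformation between exact functors of $M$, so $\Ww(\C)$ is wide by the five lemma.
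\end{proof}

The next lemma is a version for complexes of \cite[Lemma 3.8]{MS}; see also \cite[Lemma 3.5]{Yur}. We prove it directly, by a minimality argument of the same kind as in \cite{MS}.

\begin{lemma}\label{square}
If $(\X,\Y)$ is a complete cotorsion pair, then $\Ww(U_1)=\alpha(H^0(\Y))$.
\end{lemma}

\begin{proof}
Put $\G=H^0(\Y)$. Lemma~\ref{complete}(1) and (a) give $\Y=U_1^{\perp_1}$. By \eqref{H0} and \eqref{four}, it follows that
\[\G=\{M\mid\EE(U_1,M)=0\},\qquad\Ww(U_1)=\{M\in\G\mid\Hom(U_1,M)=0\}.\]
For a module map $g:N\to M$ with $N\in\G$, we therefore have an exact sequence
\begin{equation}\label{kernel}
\Hom(U_1,N)\to\Hom(U_1,\Imm g)\to\EE(U_1,\Ker g)\to0.
\end{equation}
If $M\in\Ww(U_1)$, then $\Hom(U_1,\Imm g)=0$, so $\Ker g\in\G$. Thus $M\in\alpha(\G)$.

Conversely, let $M\in\alpha(\G)$ and $\varphi:H^0U_1\to M$. We must show that $\varphi=0$. Take $N=H^0U_0\in\G$ and $g=\varphi\circ H^0u$. The map $H^0u$ is onto by \eqref{approx}, so $\Imm g=\Imm\varphi$. Since $\Ker g\in\G$, the sequence \eqref{kernel} shows that $\varphi$ factors through $g$. As $H^0$ is full, $\varphi=g\circ H^0s$ for some $s:U_1\to U_0$; that is, $\varphi\circ H^0(1-us)=0$. But $\pi(1-us)=\pi$, so $1-us$ is invertible, and $\varphi=0$.
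\end{proof}

\begin{theorem}\label{thick-wide}
The maps $\Tt:\wide\Lambda\to\thi\K_\Lambda$ and $\Ww:\thi\K_\Lambda\to\wide\Lambda$ are well defined and reverse inclusions. Diagram \eqref{diagram} commutes, all its arrows are bijections, and $\Tt$ induces the inverse of $\Ww:\fthi\K_\Lambda\to\fwide\Lambda$.
\end{theorem}

\begin{proof}
The first sentence is Proposition~\ref{galois}. Let $(\X,\Y)$ be a complete cotorsion pair, and put $U=\Psi(\X,\Y)$, $\G=\Phi(\X,\Y)$ and $\T=\beta(\X)$. By Lemma~\ref{complete}(2), $U_1\in\X\cap\Y=\add U$. So $\pi$ is a minimal right $\add U$-approximation, and $\add U_1=\add U_\rho$. Lemma~\ref{complete}(3), Proposition~\ref{galois} and Lemma~\ref{square} now give
\[\T=\thi(U_1)=\thi(U_\rho),\qquad\Ww(\T)=\Ww(U_1)=\alpha(\G).\]
Thus \eqref{diagram} commutes. The arrows $\alpha$, $\Phi$, $\Psi$ and $\beta$ are bijections by Theorems~\ref{known-mod}, \ref{known-K} and~\ref{cotorsion-thick}, hence so are the other two.

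Finally, let $\T'=\Tt(\Ww(\T))$, a thick subcategory containing $\T$. For $X\in\T'$, the modules $M$ with $\EE(X,M)=0$ form a torsion class containing $\Ww(\T)=\alpha(\G)$. This class contains $\G$ by Theorem~\ref{known-mod}, so $X\in\X$ by \eqref{H0}. Hence $\T\subset\T'\subset\X$, and $\iota(\T')=\X=\iota(\T)$. Proposition~\ref{retract} gives $\T'=\T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-coro}]
In the notation of the last proof, it only remains to check that $\Fac H^0U=\G$. The torsion class $\G$ contains $H^0U$, which gives one inclusion. For the other, let $M\in\G$, and rotate \eqref{approx} to a conflation $\Lambda\infl U_0\defl U_1$. Since $\EE(U_1,M)=0$, a surjection $\Lambda^m\to M$ factors through $U_0^m$. So $M\in\Fac H^0U_0$, and we conclude because $U_0\in\iota(\X)\cap\Y=\add U$.
\end{proof}

\end{document}
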